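\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\intpart}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\spanned}{span}

\begin{document}

\title[Principal Floquet Spaces and Exponential Separation]
{Principal Floquet Spaces and Exponential Separation of Positive
Random Dynamical Systems. A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Mierczy\'nski and
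Shen that a focusing positive random dynamical system has generalized
principal Floquet subspaces, a generalized principal Lyapunov
exponent, and a generalized exponential separation. Both invariant
families of subspaces are obtained from one elementary inequality,
without the projective metric, the Birkhoff--Hopf theorem, or a
separate construction for the dual system. When time is continuous
and the exponent is $-\infty$, two limits asserted in the original
theorem can fail, as we show by an example in $\RR^3$. In that case
we prove them along integer times, and along all times if the
focusing constants are tempered. Every other assertion is proved as
originally stated, under slightly weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the random Kre\u{\i}n--Rutman theorem of
Mierczy\'nski and Shen \cite[Theorems 3.6 and 3.8]{MS}. That theorem
treats a positive linear cocycle, in discrete or continuous time,
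whose time-one maps focus the positive cone around a fixed vector. It
provides an invariant family of lines spanned by positive vectors,
and an invariant family of hyperplanes on which growth is
exponentially slower. Compactness, injectivity, solidity of the cone
and finiteness of the top Lyapunov exponent are not required.

For positive random matrices such a result is due to Arnold, Gundlach
and Demetrius \cite{AGD}. The proof in \cite{MS} rests on the Hilbert
projective metric and the Birkhoff--Hopf theorem (see \cite{Bir},
\cite{Hopf}, \cite{EN}). It establishes measurability of the
contraction ratios, converts projective estimates into norm
estimates, constructs principal vectors for the system and for its
dual, and then relates the two. The extension in \cite{MNO} follows
the same plan, and \cite{KMNO} also gives an approach through the
Oseledets decomposition. Lian and Wang \cite{LW} treat solid cones of
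finite rank, for injective cocycles in discrete time, by means of an
analog of the projective metric. Closest in spirit to our argument
are the papers of Bansaye, Cloez and Gabriel \cite{BCG} and
Ligonni\`ere \cite{Lig}. They work on spaces of measures, and avoid
the projective metric by applying Doeblin's method to an auxiliary
family of Markov operators that depends on a terminal time.

Our objective is a direct proof in the generality of \cite{MS}. Its
only geometric ingredient is Lemma \ref{lm-shrink}: an inequality
$av\le u\le bv$ improves under the dynamics by an explicit factor.
This is a crude form of Hopf's oscillation inequality, and its proof
is the classical argument of Markov and Doeblin for stochastic
matrices (see \cite{GQ} for Markov operators on cones). We claim no
novelty for that idea. The simplification comes from the following
ways of using it.
\begin{itemize}
\item[(i)] Comparing two positive vectors with their \emph{sum}
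bounds the norm diameter of the normalized image of the cone, with an
absolute constant in front. (A bound of this form for measures is in
\cite{BCG}, \cite{Lig}.) The principal vector is then the limit of a
nested family of sets.
\item[(ii)] Comparing an arbitrary vector with the principal one
gives nested intervals. Their common point also occurs in the proof
of \cite[Proposition 5.11]{MS}. We take it as the \emph{definition}
of the invariant functional, so the hyperplane and the separation
estimate appear together, and no dual construction is needed.
\item[(iii)] One bound on the normalized cocycle controls both the
projections and the passage from integer to real times. A
stationarity argument identifies the top Oseledets space, so the
theorem on entire positive orbits \cite[Theorem 3.5]{MS} is not
needed either.
\end{itemize}
We use the ergodic theorems of Birkhoff and Kingman. The
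multiplicative ergodic theorem enters only in the assertions that
refer to it.

One correction to \cite[Theorem 3.8]{MS} is unavoidable. If time is
continuous \emph{and} the principal exponent is $-\infty$, the
projections need not be tempered, and the limit defining the
separation rate need not exist (Theorem \ref{thm-example}). These two
assertions, in this one case, are the only ones that we do not prove
as stated there. Theorem \ref{thm-sep} contains corrected versions of
both.

Section \ref{sec-notions} fixes the setting and Section
\ref{sec-results} states the results. Section \ref{sec-prelim}
contains the ergodic tools and the contraction lemma. The proofs and
the example are in Section \ref{sec-proofs}.

\section{Notions and Assumptions}\label{sec-notions}

This section recalls the setting of \cite{MS}, whose labels for the
assumptions we keep.

\subsection{Linear Random Dynamical Systems}

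Let $\TT$ be $\ZZ$ or $\RR$, and $\TT^+=\TT\cap[0,\infty)$. Times
$s,t$ belong to $\TT$, and $m,n$ are integers. Integrals over time
refer to counting measure or Lebesgue measure, respectively.

Let $(\theta_t)_{t\in\TT}$ be a jointly measurable, measure
preserving, ergodic action on a probability space
$(\Omega,\mathfrak F,\PP)$. A \emph{full invariant set} is a set of
measure one that every $\theta_t$ maps onto itself. A positive
function $g$ is \emph{tempered} if
$\ln g(\theta_t\omega)=o(\abs t)$ as $t\to\pm\infty$, for a.e.\
$\omega$.

For $\TT=\RR$ the measure $\PP$ is assumed complete. We allow the
measurability required of the data to refer to a $\sigma$-algebra
whose completion is $\mathfrak F$. (Otherwise joint measurability
would exclude even the rotation flow on a circle with Lebesgue
measure.)

Let $X$ be a separable real Banach space with $\dim X\ge2$, ordered
by a closed convex cone $X^+$ with $X^+\cap(-X^+)=\{0\}$. The cone is
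\emph{total} if $X^+-X^+$ is dense. Two nonzero vectors of $X^+$ are
\emph{comparable} if each is dominated by a multiple of the other.

The system $\Phi$ consists of bounded operators $U_\omega(t)$ on $X$,
$t\in\TT^+$, such that $U_\omega(t)u$ is measurable in $(t,\omega,u)$
and
\[
U_\omega(0)=\mathrm{Id},\qquad
U_\omega(s+t)=U_{\theta_s\omega}(t)U_\omega(s).
\]
Its dual $\Phi^*$ consists of the operators
$U^*_\omega(t)=(U_{\theta_{-t}\omega}(t))^*$ and covers
$(\theta_{-t})$. The space $X^*$ is ordered by the positive
functionals.

\subsection{Assumptions}

\begin{itemize}
\item[\textbf{(A0)}] (ii) The norm is monotonic: $0\le u\le v$
implies $\norm u\le\norm v$.

\noindent(iii) $X$ is a Banach lattice.
\item[\textbf{(A1)}] (i) The following function is integrable:
\[
\psi(\omega):=\sup_{s\in\TT\cap[0,1]}
\max\{\ln^+\norm{U_\omega(s)},\ \ln^+\norm{U_{\theta_s\omega}(1-s)}\}.
\]
(ii)--(iii) $U_\omega(1)$ is injective and compact for a.e.\
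$\omega$.
\item[\textbf{(A2)}] $U_\omega(t)X^+\subset X^+$ for all $\omega$
and $t\in\TT^+$.
\item[\textbf{(A3)}] There are a unit vector $\be\in X^+$ and a
measurable $\varkappa\colon\Omega\to[1,\infty)$ such that, for every
$\omega$ and every $u\in X^+\setminus\{0\}$, some $\beta>0$ satisfies
$\beta\be\le U_\omega(1)u\le\varkappa(\omega)\beta\be$.
\item[\textbf{(A4)}] (A3) holds, the operators $U^*_\omega(1)$ have
the same property with some $\be^*$ and $\varkappa^*$, the functions
$\ln\varkappa$ and $\ln\varkappa^*$ are integrable, and
$\langle\be,\be^*\rangle>0$.
\item[\textbf{(A5)}] There are a unit vector $\bar\be\in X^+$ and a
measurable $\nu>0$, with $\ln^-\nu$ integrable, such that
$U_\omega(1)\bar\be\ge\nu(\omega)\bar\be$ for all $\omega$.
\end{itemize}
Assumption \textbf{(A5)$^*$} is (A5) for $U^*_\omega(1)$, with
$\bar\be^*$ and $\nu^*$.

In \cite{MS}, (A3) also requires $\ln^+\ln\varkappa$ to be
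integrable, and the separation theorem also requires $X^*$ to be
separable and $\Phi^*$ to be measurable. We need none of these.

\section{Definitions and Main Results}\label{sec-results}

In this section we define the objects to be constructed, recall the
decomposition with which they will be compared, and state the
theorems.

\subsection{Definitions}

An \emph{entire positive orbit} over $\omega$ is a map
$v\colon\TT\to X^+\setminus\{0\}$ with
$v(s+t)=U_{\theta_s\omega}(t)v(s)$ for $s\in\TT$, $t\in\TT^+$. A
decomposition $X=E(\omega)\oplus F(\omega)$ is \emph{invariant} if
$U_\omega(t)E(\omega)=E(\theta_t\omega)$ and
$U_\omega(t)F(\omega)\subset F(\theta_t\omega)$ for $t\in\TT^+$. Its
projections $P(\omega)$, onto $F(\omega)$ along $E(\omega)$, are
\emph{strongly measurable} if $P(\cdot)u$ is measurable for each $u$,
and \emph{tempered} if $\norm{P(\cdot)}$ is tempered.

\begin{definition}
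Let $w$ be a measurable map from a full invariant set to
$X^+\setminus\{0\}$. The lines $E(\omega)=\spanned\{w(\omega)\}$ are
\emph{generalized principal Floquet subspaces}, with
\emph{generalized principal Lyapunov exponent}
$\lambda\in[-\infty,\infty)$, if on that set
$U_\omega(t)E(\omega)=E(\theta_t\omega)$ and
\[
\limsup_{t\to\infty}\frac1t\ln\norm{U_\omega(t)u}\le\lambda
=\lim_{t\to\infty}\frac1t\ln\norm{U_\omega(t)w(\omega)}
\qquad(u\in X).
\]
A \emph{generalized exponential separation} consists of such lines
and an invariant decomposition $X=E(\omega)\oplus F(\omega)$, with
strongly measurable tempered projections, such that
$F(\omega)\cap X^+=\{0\}$ and, for some $\sigma\in(0,\infty]$,
\[
\lim_{t\to\infty}\frac1t\ln
\frac{\norm{U_\omega(t)|_{F(\omega)}}}{\norm{U_\omega(t)w(\omega)}}
=-\sigma .
\]
\end{definition}

\subsection{Oseledets-type Theorem}

The theorem of Lian and Lu \cite{LL}, as recalled in
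\cite[Theorem 3.4]{MS}, implies that under (A1)(i)--(iii) one of the
following holds on a full invariant set.
\begin{itemize}
\item[(O1)] $\frac1t\ln\norm{U_\omega(t)}\to-\infty$ as $t\to\infty$.
\item[(O2)] There are numbers
$-\infty\le\hat\lambda_2<\lambda_1<\infty$ and an invariant
decomposition $X=E_1(\omega)\oplus\hat F_1(\omega)$. The space
$E_1(\omega)\neq\{0\}$ has a finite measurable basis,
$\hat F_1(\omega)$ is closed, and, as $t\to\infty$,
\[
\frac1t\ln\norm{U_\omega(t)u}\to\lambda_1\quad
(u\notin\hat F_1(\omega)),\qquad
\frac1t\ln\norm{U_\omega(t)|_{\hat F_1(\omega)}}\to\hat\lambda_2 .
\]
\end{itemize}
Here (O1) is case (1) of that theorem and (O2) covers its cases (2)
and (3).

\subsection{Main results}

The first theorem is \cite[Theorem 3.6]{MS}.

\begin{theorem}[Principal Floquet subspaces]\label{thm-w}
Assume \textup{(A0)(ii), (A1)(i), (A2)} and \textup{(A3)}. On a full
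invariant set there is a measurable map $w$, whose values are unit
vectors of $X^+$ comparable with $\be$, such that the following hold
for every $\omega$ in that set. Write
$\tilde E_1(\omega)=\spanned\{w(\omega)\}$ and, for $t\in\TT^+$,
\[
\rho_t(\omega)=\norm{U_\omega(t)w(\omega)},\qquad
\rho_{-t}(\omega)=1/\rho_t(\theta_{-t}\omega).
\]
\begin{itemize}
\item[(1)] $U_\omega(t)w(\omega)=\rho_t(\omega)w(\theta_t\omega)$ for
$t\in\TT^+$.
\item[(2)] Every entire positive orbit $v$ over $\omega$ satisfies
$v(t)=\norm{v(0)}\rho_t(\omega)w(\theta_t\omega)$ for $t\in\TT$.
\item[(3)] $\lim_{t\to\pm\infty}\frac1t\ln\rho_t(\omega)
=\tilde\lambda_1:=\int_\Omega\ln\rho_1\,d\PP\in[-\infty,\infty)$.
\item[(4)] Suppose that \textup{(A1)(ii)--(iii)} hold and $X^+$ is
total. Then $\tilde\lambda_1=-\infty$ in case \textup{(O1)},
$\tilde\lambda_1=\lambda_1$ in case \textup{(O2)}, and the
$\tilde E_1(\omega)$ are generalized principal Floquet subspaces.
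\item[(5)] The last conclusion also holds if \textup{(A0)(iii)} is
assumed instead.
\end{itemize}
\end{theorem}

The second theorem is \cite[Theorem 3.8]{MS}, with the correction
described in the Introduction. Put
$\gamma:=\int_\Omega\varkappa^{-2}\,d\PP>0$, and consider the
condition
\begin{equation}\tag{T}
\TT=\ZZ,\quad\text{or}\quad\tilde\lambda_1>-\infty,\quad
\text{or}\quad\varkappa\text{ and }\varkappa^*\text{ are tempered.}
\end{equation}

\begin{theorem}[Exponential separation]\label{thm-sep}
Assume \textup{(A0)(iii), (A1)(i), (A2)} and \textup{(A4)}. For
$\omega$ in a full invariant set there are positive functionals
$\ell_\omega\in X^*$ whose kernels $\tilde F_1(\omega)$ have the
following properties.
\begin{itemize}
\item[(1)] $X=\tilde E_1(\omega)\oplus\tilde F_1(\omega)$ is an
invariant decomposition with strongly measurable projections
$\tilde P(\omega)$. Under \textup{(T)} they are tempered.
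\item[(2)] $\tilde F_1(\omega)\cap X^+=\{0\}$.
\item[(3)] For every $u\in X\setminus\tilde F_1(\omega)$,
\[
\lim_{t\to\infty}\frac1t\ln\norm{U_\omega(t)}
=\lim_{t\to\infty}\frac1t\ln\norm{U_\omega(t)u}=\tilde\lambda_1 .
\]
\item[(4)] There is a constant $\tilde\sigma\in[\gamma,\infty]$ such
that
\begin{gather}
\limsup_{t\to\infty}\frac1t\ln
\frac{\norm{U_\omega(t)|_{\tilde F_1(\omega)}}}
{\norm{U_\omega(t)w(\omega)}}=-\tilde\sigma,\label{eq-gap}\\
\lim_{t\to\infty}\frac1t\ln\norm{U_\omega(t)|_{\tilde F_1(\omega)}}
=\tilde\lambda_2:=\tilde\lambda_1-\tilde\sigma.\label{eq-second}
\end{gather}
Under \textup{(T)} the upper limit in \eqref{eq-gap} is a limit, and
$\Phi$ has a generalized exponential separation.
\item[(5)] If \textup{(A1)(ii)--(iii)} and \textup{(O2)} hold, then
$\tilde\lambda_2=\hat\lambda_2<\tilde\lambda_1$, and
$E_1(\omega)=\tilde E_1(\omega)$,
$\hat F_1(\omega)=\tilde F_1(\omega)$ for a.e.\ $\omega$.
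\item[(6)] Each of \textup{(A5)} and \textup{(A5)$^*$} implies
$\tilde\lambda_1>-\infty$ and, together with
\textup{(A1)(ii)--(iii)}, implies \textup{(O2)}.
\end{itemize}
Even without \textup{(T)}, for a.e.\ $\omega$ one has
$\ln\norm{\tilde P(\theta_n\omega)}=o(\abs n)$, and the expression in
\eqref{eq-gap} tends to $-\tilde\sigma$ along integer times.
\end{theorem}

In \cite{MS} the hyperplane $\tilde F_1(\omega)$ is defined through
the principal vector of $\Phi^*$. Remark \ref{rm-dual} shows that it
is the same hyperplane. The last theorem shows that (T) cannot be
omitted.

\begin{theorem}[The exceptional case]\label{thm-example}
There is a system on $\RR^3$, with $\TT=\RR$ and $U_\omega(t)$
continuous in $t$, such that $\Phi$ and $\Phi^*$ satisfy
\textup{(A0)--(A4)} but, for a.e.\ $\omega$,
\[
\limsup_{t\to\infty}\frac1t\ln\norm{\tilde P(\theta_t\omega)}=\infty
\]
and the expression in \eqref{eq-gap} has upper limit $-4$ and lower
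limit $-6$.
\end{theorem}

\section{Preliminaries}\label{sec-prelim}

This section collects the ergodic facts that we use and proves the
contraction lemma.

\subsection{Ergodic theorems}

We need the following forms of the theorems of Birkhoff and Kingman
(see \cite[Chapter 1]{Kre} and \cite[Theorem 10.1]{Wal}). None of
them requires the map $\theta_1$ to be ergodic.
\begin{itemize}
\item[(E1)] If $f$ is measurable and $f^+$ is integrable, then
$\frac1n\sum_{k=0}^{n-1}f\circ\theta_k$ and
$\frac1n\sum_{k=1}^{n}f\circ\theta_{-k}$ converge a.e.\ to the same
function, whose integral is $\int f\,d\PP$. In particular, if $f$ is
integrable, then $f(\theta_n\omega)=o(\abs n)$ a.e.
\item[(E2)] If $f$ is bounded and measurable, then the averages of
$f(\theta_s\omega)$ over $0\le s\le t$ and over $-t\le s\le0$ tend to
$\int f\,d\PP$ on a full invariant set.
\item[(E3)] If $f_n\colon\Omega\to[-\infty,\infty)$ are measurable,
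$f_1^+$ is integrable and $f_{m+n}\le f_m+f_n\circ\theta_m$ a.e.,
then $f_n/n$ converges a.e.\ in $[-\infty,\infty)$.
\end{itemize}
The following standard observation makes such limits constant.

\begin{lemma}\label{lm-const}
Let $\varphi$ be a measurable function from a full invariant set to
$[-\infty,\infty]$ with $\varphi\le\varphi\circ\theta_t$ for all
$t\in\TT^+$. Then $\varphi$ is constant on a full invariant set.
\end{lemma}

\begin{proof}
The functions $\varphi\le\varphi\circ\theta_1$ have the same
distribution, so they agree a.e. Hence the set where
$\varphi(\theta_n\omega)$ does not depend on $n\in\ZZ$ has measure
one. By monotonicity, it is the union of the orbits on which
$\varphi$ is constant. Its sublevel sets for $\varphi$ are therefore
invariant, and ergodicity applies.
\end{proof}

\subsection{Contraction of order intervals}

In this subsection we assume (A0)(ii), (A2) and (A3). Taking norms in
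(A3) gives $\beta\le\norm{U_\omega(1)u}\le\varkappa(\omega)\beta$.
Thus, with $L=U_\omega(1)$ and $\varkappa=\varkappa(\omega)$,
\begin{equation}\label{eq-focus}
\varkappa^{-1}\norm{Lu}\,\be\le Lu\le\varkappa\norm{Lu}\,\be
\qquad(u\in X^+),
\end{equation}
and consequently
\begin{equation}\label{eq-compare}
\varkappa^{-2}\frac{\norm{Lu}}{\norm{Lv}}\,Lv\le Lu\le
\varkappa^{2}\frac{\norm{Lu}}{\norm{Lv}}\,Lv
\qquad(u,v\in X^+,\ v\ne0).
\end{equation}
By (A3), no $U_\omega(n)$ annihilates a nonzero vector of $X^+$.
Hence no $U_\omega(t)$ does. For $t\in\TT^+$ put
\[
q_t(\omega):=\exp\Bigl(-\int_{\TT\cap[0,t-1]}
\varkappa(\theta_s\omega)^{-2}\,ds\Bigr),
\]
so that $q_t=1$ for $t<1$. By (E2), on a full invariant set,
\begin{equation}\label{eq-q}
\lim_{t\to\infty}\frac1t\ln q_t(\omega)
=\lim_{t\to\infty}\frac1t\ln q_t(\theta_{-t}\omega)=-\gamma<0 .
\end{equation}

\begin{lemma}\label{lm-shrink}
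Let $v\in X^+\setminus\{0\}$, $u\in X$ and $a,b\in\RR$ satisfy
$av\le u\le bv$. For every $\omega$ and $t\in\TT^+$ there is an
interval $[a',b']\subset[a,b]$ such that
\[
a'U_\omega(t)v\le U_\omega(t)u\le b'U_\omega(t)v,\qquad
b'-a'\le q_t(\omega)(b-a).
\]
\end{lemma}

\begin{proof}
Consider first one step $L=U_\omega(1)$. The left inequality of
\eqref{eq-compare}, applied to $u-av$ and to $bv-u$, gives
$a'Lv\le Lu\le b'Lv$ with
\[
a'=a+\frac{\norm{L(u-av)}}{\varkappa^2\norm{Lv}},\qquad
b'=b-\frac{\norm{L(bv-u)}}{\varkappa^2\norm{Lv}}.
\]
By the triangle inequality, the two numerators add up to at least
$(b-a)\norm{Lv}$. Hence
$0\le b'-a'\le(1-\varkappa^{-2})(b-a)\le\exp(-\varkappa^{-2})(b-a)$.

For $\TT=\ZZ$ it remains to iterate. For $\TT=\RR$, the integral in
the definition of $q_t(\omega)$ is the mean over $r\in[0,1)$ of
\[
\sum_{k\in\ZZ,\ 0\le k\le t-1-r}\varkappa(\theta_{r+k}\omega)^{-2}.
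\]
Choose $r$ for which this sum is at least its mean, and use the
one-step estimate on the corresponding intervals $[r+k,r+k+1]$. On
the rest of $[0,t]$ the inequalities are preserved, by (A2).
\end{proof}

\begin{lemma}\label{lm-diam}
Any two unit vectors of $U_\omega(t)X^+$ are at distance at most
$8q_t(\omega)$.
\end{lemma}

\begin{proof}
Let $x_i=U_\omega(t)u_i$, $i=1,2$, be unit vectors with $u_i\in X^+$.
Put $y=x_1+x_2$ and $q=q_t(\omega)$. Since $0\le u_i\le u_1+u_2$,
Lemma \ref{lm-shrink} gives $a_i\ge0$ with $0\le x_i-a_iy\le qy$. So
$\norm{x_i-a_iy}\le2q$, which also gives
$\bigl|1-a_i\norm y\bigr|\le2q$. Both $x_i$ therefore lie within $4q$
of $y/\norm y$.
\end{proof}

\section{Proofs of Main Results}\label{sec-proofs}

We work on the full invariant set where \eqref{eq-q} holds, and pass
to a smaller one, finitely many times, without comment.

\subsection{The principal vector and proof of Theorem \ref{thm-w}}

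\begin{proof}[Proof of Theorem \ref{thm-w}]
Let $S_t(\omega)$ be the set of unit vectors of
$U_{\theta_{-t}\omega}(t)X^+$. These nonempty sets decrease as $t$
grows, and their diameters tend to zero by Lemma \ref{lm-diam} and
\eqref{eq-q}. Their closures thus have exactly one common point
$w(\omega)$, a unit vector of $X^+$. It is measurable in $\omega$,
being the limit of the normalized vectors
$U_{\theta_{-n}\omega}(n)\be$.

(1) The map $u\mapsto U_\omega(t)u/\norm{U_\omega(t)u}$ is continuous
on $X^+\setminus\{0\}$ and sends $S_s(\omega)$ into
$S_{s+t}(\theta_t\omega)$. Letting $s\to\infty$, we see that it sends
$w(\omega)$ to $w(\theta_t\omega)$. This proves (1). It follows that
\begin{equation}\label{eq-rho}
\rho_{s+t}(\omega)=\rho_s(\omega)\rho_t(\theta_s\omega)
\qquad(s,t\in\TT)
\end{equation}
and, by \eqref{eq-focus} at $\theta_{-1}\omega$, that
\begin{equation}\label{eq-we}
\varkappa(\theta_{-1}\omega)^{-1}\be\le w(\omega)\le
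\varkappa(\theta_{-1}\omega)\,\be .
\end{equation}

(2) The vector $v(t)/\norm{v(t)}$ belongs to $S_s(\theta_t\omega)$
for every $s\in\TT^+$, so it equals $w(\theta_t\omega)$. The orbit
equation then gives $\norm{v(t)}=\norm{v(0)}\rho_t(\omega)$.

(3) We have $\ln\rho_1\le\psi$. By \eqref{eq-rho} and (E1),
$\frac1n\ln\rho_n$ converges a.e., as $\abs n\to\infty$, to a
function with integral $\tilde\lambda_1$. For $n=\intpart t$,
\[
\ln\rho_{n+1}(\omega)-\psi(\theta_n\omega)\le\ln\rho_t(\omega)\le
\ln\rho_n(\omega)+\psi(\theta_n\omega),
\]
and $\psi(\theta_n\omega)=o(\abs n)$ a.e. So the upper and lower
limits of $\frac1t\ln\rho_t$ as $\abs t\to\infty$ agree a.e.\ with
that function. They are measurable (by completeness, if $\TT=\RR$),
and constant along orbits by \eqref{eq-rho}. Lemma \ref{lm-const}
gives (3).

(4) and (5). For $u\in X^+\setminus\{0\}$ the vectors $U_\omega(1)u$
and $U_\omega(1)w(\omega)$ are comparable, by \eqref{eq-compare}.
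Hence (A2), monotonicity of the norm and (3) give
\[
\lim_{t\to\infty}\frac1t\ln\norm{U_\omega(t)u}=\tilde\lambda_1
\qquad(u\in X^+\setminus\{0\}).
\]
In a Banach lattice
$\norm{U_\omega(t)u}\le\norm{U_\omega(t)\abs u}$, which proves (5).
Part (4) is immediate in case (O1). In case (O2), the total cone
$X^+$ is not contained in the proper closed subspace
$\hat F_1(\omega)$. So some positive vector has exponent $\lambda_1$,
and $\tilde\lambda_1=\lambda_1$. By (O2), no vector grows faster.
\end{proof}

\subsection{The invariant functional and proof of Theorem
\ref{thm-sep}}

In this subsection the assumptions of Theorem \ref{thm-sep} are in
force. Put
\[
V_\omega(t):=\frac{U_\omega(t)}{\rho_t(\omega)},\qquad
C(\omega):=\varkappa(\omega)^2\norm{V_\omega(1)},\qquad
M(\omega):=\sup_{t\ge2}\norm{V_\omega(t)}.
\]
Then $V$ is a positive cocycle with
$V_\omega(t)w(\omega)=w(\theta_t\omega)$. Taking $v=w(\omega)$ in
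\eqref{eq-compare}, we get
\begin{equation}\label{eq-V}
\varkappa(\omega)^{-2}\norm{V_\omega(1)u}\,w(\theta_1\omega)\le
V_\omega(1)u\le C(\omega)\norm u\,w(\theta_1\omega)\qquad(u\in X^+).
\end{equation}
Since $-\abs u\le u\le\abs u$, it follows that
\begin{equation}\label{eq-bound}
\abs{V_\omega(t)u}\le C(\omega)\norm u\,w(\theta_t\omega),\qquad
1\le\norm{V_\omega(t)}\le C(\omega)\qquad(u\in X,\ t\ge1).
\end{equation}
In particular, $1\le M\le C$.

\begin{proposition}\label{pr-ell}
There is $\ell_\omega\in X^*$ such that
\begin{equation}\label{eq-main}
\norm{V_\omega(t)u-\ell_\omega(u)w(\theta_t\omega)}\le
2C(\omega)\,q_{t-1}(\theta_1\omega)\norm u\qquad(u\in X,\ t\ge1).
\end{equation}
It satisfies $\ell_\omega(w(\omega))=1$ and
$\ell_{\theta_s\omega}\circ V_\omega(s)=\ell_\omega$ for $s\in\TT^+$,
and it is strictly positive on $X^+\setminus\{0\}$.
\end{proposition}

\begin{proof}
Fix $u$. For $t\ge1$ let $I_t$ be the smallest interval $[a,b]$ with
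\[
a\,w(\theta_t\omega)\le V_\omega(t)u\le b\,w(\theta_t\omega).
\]
It exists by \eqref{eq-bound} and the closedness of $X^+$, and it
lies in $[-C(\omega)\norm u,C(\omega)\norm u]$. The intervals $I_t$
decrease, by (A2). By Lemma \ref{lm-shrink}, applied from time $1$ to
time $t$, the length of $I_t$ is at most
$2C(\omega)q_{t-1}(\theta_1\omega)\norm u$, which tends to zero.
Define $\ell_\omega(u)$ to be their common point. Then
$\abs{\ell_\omega(u)}\le C(\omega)\norm u$, and \eqref{eq-main} holds
because the norm is a lattice norm.

Thus $\ell_\omega(u)$ is the only number $c$ for which
$V_\omega(t)u-c\,w(\theta_t\omega)\to0$. This gives linearity and the
two identities. If $u\in X^+\setminus\{0\}$, then
$I_1\subset(0,\infty)$ by \eqref{eq-V}.
\end{proof}

\begin{proposition}\label{pr-M}
The function $\ln C$ is integrable. Under \textup{(T)} the function
$M$ is tempered.
\end{proposition}

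\begin{proof}
Let $L=U_\omega(1)$, so that $L^*=U^*_{\theta_1\omega}(1)$. For a
positive unit functional $u^*$, \eqref{eq-we} and the dual form of
\eqref{eq-focus} give
\[
\rho_1(\omega)\ge\langle w(\omega),L^*u^*\rangle\ge
\frac{\langle\be,\be^*\rangle\,\norm{L^*u^*}}
{\varkappa(\theta_{-1}\omega)\,\varkappa^*(\theta_1\omega)}.
\]
As $L^*$ is a positive operator on a Banach lattice, the supremum of
$\norm{L^*u^*}$ over such $u^*$ is $\norm{L^*}=\norm L$. Therefore
\[
1\le C(\omega)\le\varkappa(\omega)^2\,\varkappa(\theta_{-1}\omega)\,
\varkappa^*(\theta_1\omega)/\langle\be,\be^*\rangle,
\]
and $\ln C$ is integrable. Since $1\le M\le C$, it also follows that
$M$ is tempered if $\varkappa$ and $\varkappa^*$ are, or, by (E1), if
$\TT=\ZZ$.

Finally let $\tilde\lambda_1>-\infty$, so that $\ln\rho_1$ is
integrable. For $0\le s\le1$, \eqref{eq-bound} and \eqref{eq-rho}
give
\[
M(\theta_s\omega)\le C(\theta_1\omega)\norm{V_{\theta_s\omega}(1-s)}
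\le C(\theta_1\omega)\,e^{2\psi(\omega)}/\rho_1(\omega),
\]
because $1/\rho_{1-s}(\theta_s\omega)=\rho_s(\omega)/\rho_1(\omega)$.
The right-hand side does not depend on $s$ and has an integrable
logarithm. By (E1), $M$ is tempered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sep}]
By \eqref{eq-main},
\begin{equation}\label{eq-limit}
\lim_{t\to\infty}\norm{V_\omega(t)u}=\abs{\ell_\omega(u)}
\qquad(u\in X).
\end{equation}

(1) and (2). Proposition \ref{pr-ell} gives (2) and the invariant
decomposition, with $\tilde P(\omega)u=u-\ell_\omega(u)w(\omega)$. By
\eqref{eq-limit}, $\ell_\omega(u)$ is measurable in $\omega$ for
$u\in X^+$, hence for all $u$, and $\norm{\ell_\omega}\le M(\omega)$.
Since $\dim X\ge2$, we have $1\le\norm{\tilde P}\le2M\le2C$.
Proposition \ref{pr-M} now gives temperedness under (T) and, with
(E1), $\ln\norm{\tilde P(\theta_n\omega)}=o(\abs n)$ a.e.\ in all
cases.

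(3) This follows from \eqref{eq-bound}, \eqref{eq-limit} and Theorem
\ref{thm-w}(3).

(4) Put
$r_t(\omega)=\ln\norm{V_\omega(t)\tilde P(\omega)}\in[-\infty,\infty)$.
Since
\[
\norm{V_\omega(t)|_{\tilde F_1(\omega)}}\le
\norm{V_\omega(t)\tilde P(\omega)}\le
\norm{\tilde P(\omega)}\,\norm{V_\omega(t)|_{\tilde F_1(\omega)}},
\]
we may replace the expression in \eqref{eq-gap} by $r_t(\omega)/t$.
Denote the upper and lower limits of the latter by
$\overline\varphi(\omega)$ and $\underline\varphi(\omega)$. By
\eqref{eq-main} and \eqref{eq-q}, $\overline\varphi\le-\gamma$ and
$r_1\le\ln(2C)$. Invariance of the decomposition gives
\[
r_{s+t}(\omega)\le r_s(\omega)+r_t(\theta_s\omega).
\]
Hence $\overline\varphi$ and $\underline\varphi$ are nondecreasing
along orbits, and, by (E3), $r_n/n$ converges a.e.\ to a measurable
function $\varphi$.

We also have $r_{s+t}(\omega)\le r_s(\omega)+\ln M(\theta_s\omega)$
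whenever $t\ge2$. So, for $n=\intpart t\ge2$,
\[
r_{n+3}(\omega)-\ln M(\theta_t\omega)\le r_t(\omega)\le
r_{n-2}(\omega)+\ln C(\theta_{n-2}\omega).
\]
By Proposition \ref{pr-M} and (E1), $\overline\varphi=\varphi$ a.e.\
in all cases, and $\underline\varphi=\varphi$ a.e.\ under (T). By
Lemma \ref{lm-const}, $\overline\varphi$ equals a constant
$-\tilde\sigma\le-\gamma$ on a full invariant set, and under (T) so
does $\underline\varphi$. This proves all the assertions about
\eqref{eq-gap}, including the one for integer times.

Adding $\frac1t\ln\rho_t(\omega)$ gives \eqref{eq-second}. Indeed, if
$\tilde\lambda_1>-\infty$ then (T) holds, and if
$\tilde\lambda_1=-\infty$ then the upper limit in \eqref{eq-gap}
suffices.

(5) By Theorem \ref{thm-w}(4), $\tilde\lambda_1=\lambda_1$ is finite.
By (3), (4) and (O2), each of $\tilde F_1(\omega)$ and
$\hat F_1(\omega)$ is the set of $u$ with
$\limsup\frac1t\ln\norm{U_\omega(t)u}<\lambda_1$. So they coincide,
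and $\tilde\lambda_2=\hat\lambda_2$. It follows that $E_1(\omega)$ is
a line, spanned by a measurable vector $z(\omega)$ with
$\ell_\omega(z(\omega))=1$. Invariance gives
$V_\omega(n)z(\omega)=z(\theta_n\omega)$, so
$\norm{z(\theta_n\omega)-w(\theta_n\omega)}\to0$ by \eqref{eq-main}.
These random variables all have the distribution of $\norm{z-w}$.
Hence $z=w$ a.e.

(6) Iterating (A5), or iterating (A5)$^*$ and using
$\norm{U_\omega(n)}=\norm{U^*_{\theta_n\omega}(n)}$, we obtain
\[
\ln\norm{U_\omega(n)}\ge-\sum_{k=0}^{n-1}\ln^-\nu(\theta_k\omega)
\quad\text{or}\quad
\ln\norm{U_\omega(n)}\ge-\sum_{k=1}^{n}\ln^-\nu^*(\theta_k\omega).
\]
By (E1) the relevant sum is $O(n)$ a.e. So (3) gives
$\tilde\lambda_1>-\infty$ and excludes (O1).
\end{proof}

\begin{remark}\label{rm-dual}
Under the assumptions of \cite[Theorem 3.8]{MS}, Theorem \ref{thm-w}
applies to $\Phi^*$ and yields a principal vector $w^*(\omega)$. The
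hyperplane used in \cite{MS} is $\ker w^*(\omega)$. By Proposition
\ref{pr-ell} and \eqref{eq-rho}, the map
$t\mapsto\ell_{\theta_{-t}\omega}/\rho_{-t}(\omega)$ is an entire
positive orbit of $\Phi^*$ over $\omega$. Theorem \ref{thm-w}(2) for
$\Phi^*$ thus gives $w^*(\omega)=\ell_\omega/\norm{\ell_\omega}$ on a
full invariant set.
\end{remark}

\begin{remark}
The dual half of (A4) was used only to estimate $C$. If
$\tilde\lambda_1>-\infty$ it can be dropped, since
$0\le\ln C\le2\ln\varkappa+\psi-\ln\rho_1$. What our method gives up
is the sharp contraction constant of the Birkhoff--Hopf theorem,
which yields a better lower bound for $\tilde\sigma$ than $\gamma$.
No such bound is part of the statement of \cite[Theorem 3.8]{MS}.
\end{remark}

\subsection{An example and proof of Theorem \ref{thm-example}}

The proof of temperedness in \cite{MS} relies on Lemma 4.2 there,
which asserts that $f(\theta_t\omega)=o(\abs t)$ for integrable $f$,
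for flows as well as for maps. For flows this fails when $f$ has
tall, narrow peaks. We conjugate an autonomous system by means of
such a function, and multiply by a scalar cocycle that restores
(A1)(i).

\begin{proof}[Proof of Theorem \ref{thm-example}]
Let $\xi=(\xi_n)_{n\in\ZZ}$ be independent and identically
distributed, with values in $[2,\infty)$ and infinite mean. Let
$\Omega$ be the space of pairs $\omega=(\xi,s)$, with $s$ independent
of $\xi$ and uniform in $[0,1)$, and complete the measure. Let
$(\theta_t)$ be the suspension of the shift: $s$ moves with unit
speed, and $(\xi,1)$ is identified with $((\xi_{n+1})_n,0)$. This
flow is ergodic. Put
\[
h(\xi,s)=\max\{0,\ \xi_0-\xi_0^2\abs{s-\tfrac12}\},\qquad
g(\xi,s)=\xi_0^2,
\]
and $c_t(\omega)=\exp(-\int_0^tg(\theta_r\omega)\,dr)$. Then
$\int h\,d\PP=1$. Along orbits $h$ is continuous and piecewise
linear, with slope at most $g$ in absolute value. Hence
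\begin{equation}\label{eq-c}
c_t(\omega)e^{h(\omega)}\le
\min\{e^{h(\omega)},e^{h(\theta_t\omega)}\}\qquad(t\ge0).
\end{equation}

Give $\RR^3$ the usual order and the maximum norm, and define
\begin{gather*}
Q=\begin{pmatrix}-3&1&2\\1&-3&2\\2&2&-4\end{pmatrix},\qquad
D(\omega)=\operatorname{diag}(e^{-h(\omega)},e^{-h(\omega)},1),\\
U_\omega(t)=c_t(\omega)\,D(\theta_t\omega)\,e^{tQ}D(\omega)^{-1}.
\end{gather*}
For $t>0$ the matrix $e^{tQ}$ is stochastic with positive entries. So
$U$ is a positive cocycle of invertible matrices, and
$\norm{U_\omega(t)}\le c_t(\omega)e^{h(\omega)}$. By \eqref{eq-c},
$\psi\le h+h\circ\theta_1$. The corresponding function for $\Phi^*$
is $\psi\circ\theta_{-1}$. Thus (A0)--(A2) hold for both systems.

Let $K$ be the ratio of the largest to the smallest entry of $e^Q$.
The same ratio for $U_\omega(1)$ is at most
$\varkappa(\omega):=Ke^{h(\omega)+h(\theta_1\omega)}$. Hence (A3) and
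(A4) hold with $\be=(1,1,1)$, $\be^*=\frac13(1,1,1)$ and
$\varkappa^*=\varkappa\circ\theta_{-1}$.

The vectors $\be$, $f_1=(1,-1,0)$ and $f_2=(1,1,-2)$ are eigenvectors
of $Q$ with eigenvalues $0$, $-4$ and $-6$. By Theorem
\ref{thm-w}(2), $w(\omega)=D(\omega)\be$ and $\rho_t=c_t$, so that
$\tilde\lambda_1=-\int g\,d\PP=-\infty$. By \eqref{eq-main},
$\ell_\omega(u)$ is the mean of the coordinates of $D(\omega)^{-1}u$.
Therefore
\[
\norm{\tilde P(\omega)}\ge\norm{\ell_\omega}-1
=\tfrac23\bigl(e^{h(\omega)}-1\bigr).
\]
The vectors $D(\omega)f_1$ and $D(\omega)f_2$ form a basis of
$\tilde F_1(\omega)$. Their images under $V_\omega(t)$ have norms
$e^{-4t-h(\theta_t\omega)}$ and $2e^{-6t}$. So, for fixed $\omega$,
\[
\ln\norm{V_\omega(t)|_{\tilde F_1(\omega)}}
=\max\{-4t-h(\theta_t\omega),\ -6t\}+O(1).
\]
For $\omega=(\xi,s)$ we have $h(\theta_t\omega)=0$ at the times
$t=n-s$, and $h(\theta_t\omega)=\xi_n$ at the times $t=n+\frac12-s$.
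Since $\xi_0$ has infinite mean, the Borel--Cantelli lemma gives
$\limsup_{n\to\infty}\xi_n/n=\infty$ almost surely. The last two
displays now yield both assertions.
\end{proof}

\end{document}
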